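\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Universal codes achieving MIMO capacity on every fading sequence in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct explicit codes, with polynomial-time encoding and decoding, that achieve the mutual information of every sequence of multi-antenna fading matrices. The matrices may change arbitrarily at each channel use, only the receiver knows them, and the terminals share no randomness.

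For an absolute constant $c>0$, the code of length $k$ and rate $R$ has error probability at most $\exp(-k^c)$ whenever the average log-determinant, with each eigenmode counted up to $k^c$ nats, exceeds $R$ by $k^{-c}$ per antenna. In particular, one family of codes achieves the capacity of all isotropic stationary ergodic fading channels, at every signal-to-noise ratio.

The required length is only polylogarithmic in the number of antennas. It follows that one efficient code of length $N$ is universal for all linear Gaussian channels with memory at most $N/(\log N)^{O(1)}$. With a short shared seed, the same construction achieves the whole multiple access region.

The proof is a reduction of all these channels to a single binary-input channel, on which a polar code is used.
\end{abstract}

\section{Introduction}

Consider a multiple-input multiple-output (MIMO) channel with $n$ transmit antennas and power $P$, whose matrices $H_1,\dots,H_k$ are known to the receiver. White Gaussian inputs deliver
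\begin{equation}\label{intro}
\sum_{i=1}^k\ln\det\Big(I+\frac Pn H_i^\dagger H_i\Big)
\end{equation}
nats of mutual information \cite{Tel}. This expression involves no fading statistics. One would therefore like an explicit code that can be decoded quickly whenever \eqref{intro} exceeds the size of the message.

Luzzi and Vehkalahti \cite{LV} showed that one family of lattices, built from division algebras over class field towers, operates within a constant gap from capacity on a wide class of fading channels. They noted three drawbacks: the gap is large, the number fields are hard to compute, and decoding is very complex. They also proposed intersymbol interference and multiple access channels as directions for further work.

In this paper we remove the three drawbacks together, using codes that are not lattices. Our main result, Theorem \ref{main}, has a parameter $\lambda\ge\ln(kn)$. For every length $k\ge\lambda^C$, where $C$ is an absolute constant, it gives a code with the following property. On \emph{every} sequence $H_1,\dots,H_k$ such that
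\begin{equation}\label{intro2}
\frac1k\sum_{i=1}^k\sum_{j=1}^n\min\Big\{\ln\Big(1+\frac Pn\sigma_j(H_i)^2\Big),\lambda\Big\}\ \ge\ R+\frac n\lambda ,
\end{equation}
the error probability at rate $R$ is at most $e^{-\lambda}$. Here the $\sigma_j$ are the singular values. Encoding and decoding take $k\cdot\mathrm{poly}(\lambda)$ matrix operations. The choice $\lambda=k^{1/C}$ gives a polynomially small gap, and $\lambda=\ln(kn)$ gives time quasi-linear in $k$.

The number of antennas may be far larger than $k$. This lets us treat long stretches of a channel with memory as single MIMO channel uses. Theorem \ref{memory} gives one efficient code for all linear channels in which each output depends on a window of at most $N/(\ln N)^{O(1)}$ of the $N$ inputs. Theorem \ref{mac} covers multiple access.

The main obstacle is that a successive decoder must start somewhere. An arbitrary fading sequence can erase exactly the symbols on which it starts and still keep \eqref{intro} large. We deal with this in three steps.

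First, each transmitted vector is a sum of many weak layers. Their signal-to-interference ratios add up to the log-determinant, whatever the matrix is. Second, the layers are assigned to binary codewords with random delays. Every code bit then collects the same expected share of \eqref{intro}, and sees almost the same Gaussian channel. Third, the random choices form a short seed, which is sent through small changes in the \emph{variance} of the signal. A fading matrix can hide a given direction, but it cannot hide the variance without also losing its mutual information.

The result is a statement about complexity, and we make no claim of practicality, since our constant $C$ is very large. Also, unlike the lattices of \cite{LV}, our codes have no guaranteed minimum distance. The error probability is averaged over messages, or over private randomness of the encoder. Remark \ref{necessary} shows that this is unavoidable in our model.

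\subsection{Related work}

Universality over fading channels was formalized in \cite{TV}. After \cite{LV}, lattice codes were shown to achieve capacity on compound and ergodic fading channels \cite{CLB,HN}, and the constant-gap method was extended to other linear channels \cite{LV2}. These works do not give polynomial-time decoders. Random coding theorems for arbitrarily varying channels are classical \cite{Ahl,LN}, and they are not algorithmic either.

Efficient capacity-achieving codes are known under statistical assumptions. Polar codes and lattices handle independent fading with a known law \cite{LL}. There are universal constructions for binary memoryless symmetric channels \cite{KRU,HU,SW} and for certain processes with memory \cite{ST}. The polar codes of \cite{Mah} allow a non-stationary sequence of channels, but are designed for that sequence. We know of no earlier efficient code that achieves \eqref{intro} on arbitrary sequences.

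Several of our ingredients come from earlier work. The closest is the reduction of rateless and parallel Gaussian channels to a single base code by layering and dithered repetition. It is due to Erez, Trott and Wornell \cite{ETW} and Shanechi, Erez and Wornell \cite{SEW}, in models where a gain stays constant over a block of the base code. Staggering codewords across layers goes back to Foschini \cite{Fos}, and appears in \cite{TS} and \cite{HU}. Sending a short seed in place of shared randomness is Ahlswede's idea \cite{Ahl}. Guruswami and Smith \cite{GS} made it efficient for additive errors on binary channels.

Our contribution is to make these ideas work for arbitrary matrix sequences of any dimension. This requires the random delays, an analysis that uses only four moments of the interference, and a way to send the seed that no admissible fading sequence can block.

\subsection{Organization of the paper}

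Section \ref{model} defines the channel and the codes. Section \ref{criterion} proves the inequality behind the design and states the existence of the base code. Section \ref{general} states and proves the main theorem. Sections \ref{ergodic}, \ref{secmemory} and \ref{secmac} treat ergodic and slow fading, channels with memory, and multiple access. The base code is constructed in Section \ref{base}, and Section \ref{discussion} lists open problems.

\subsection{Notation}

Rates are in nats. We write $x(l)$ for a coordinate of a vector and $\odot$ for the coordinatewise product. A matrix with $n$ columns has $n$ singular values, including zeros. All constants in $O(\cdot)$ are absolute.

We use the following Chernoff bounds. Let $S$ be a sum of independent variables with values in $[0,b]$, and let $\mu=\E S$. For $x\ge0$, $\mu^*\ge\mu$ and $0\le\eta\le1$,
\begin{equation}\label{chernoff}
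\PP\{S\le\mu-x\}\le e^{-x^2/(2b\mu)},\qquad \PP\{S\ge(1+\eta)\mu^*\}\le e^{-\eta^2\mu^*/(3b)}.
\end{equation}

\section{Universal codes}\label{model}

\subsection{Channel model}

The receiver observes
\begin{equation}\label{channel}
y_i=H_ix_i+w_i,\qquad i=1,\dots,k.
\end{equation}
Here $x_i\in\C^n$, the matrix $H_i$ has $n$ columns and at most $n_r$ rows, and the noise entries are independent standard circular complex Gaussians. The matrices are arbitrary and are known only to the receiver. They do not depend on the noise or on the encoder's random choices. The block fading model of \cite{LV} is the case where each matrix is repeated $n$ times.

Every codeword must satisfy the power constraint on each antenna:
\begin{equation}\label{power}
\sum_{i=1}^k|x_i(l)|^2\le kP/n,\qquad l=1,\dots,n.
\end{equation}
We define the mutual information and its \emph{clipped} version by
\[
\I(H)=\ln\det\Big(I+\frac PnH^\dagger H\Big),\qquad
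\I_\lambda(H)=\sum_{j}\min\Big\{\ln\Big(1+\frac Pn\sigma_j(H)^2\Big),\lambda\Big\}.
\]
They coincide unless some eigenmode has signal-to-noise ratio above $e^\lambda-1$.

\subsection{Codes}

\begin{definition}\label{universal}
A \emph{$(k,n,R,\lambda)$-universal code} consists of a finite set $\Omega$ of seeds, a set $\mathcal D$ of at least $e^{kR}$ data messages, an encoder defined on $\Omega\times\mathcal D$ and satisfying \eqref{power}, and a deterministic decoder whose only input is $(y_i,H_i)_{i\le k}$. For every $D\in\mathcal D$ and every sequence with
\begin{equation}\label{condition}
\frac1k\sum_{i=1}^k\I_\lambda(H_i)\ge R+\frac n\lambda,
\end{equation}
the decoder must output $(\omega,D)$ with probability at least $1-e^{-\lambda}$. The probability is over the noise and a uniformly chosen $\omega\in\Omega$.
\end{definition}

If $\omega$ is drawn privately by the encoder, this bounds the maximal error probability. If $\omega$ is regarded as part of the message, we obtain a deterministic code of rate at least $R$ with average error probability at most $e^{-\lambda}$.

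Complexity is counted in bit operations and elementary operations on real numbers: arithmetic, comparisons and square roots. The construction of the base code also evaluates the Gaussian distribution function.

\subsection{Real form and parameters}\label{parameters}

Multiply $y_i$ by $\sqrt2$ and $x_i$ by $\sqrt{2n/P}$, and separate real and imaginary parts. Then \eqref{channel} becomes a real channel with $d=2n$ inputs and standard Gaussian noise. Its singular values are those of $\sqrt{P/n}\,H_i$, each taken twice. We use this form in Sections \ref{criterion} and \ref{general}, apart from the statement of the main theorem and the remarks after it.

Constraint \eqref{power} holds if $\sum_ix_i(l)^2\le k$ for each real input $l$. Condition \eqref{condition} becomes
\begin{equation}\label{realcond}
\frac1k\sum_{i=1}^k\iota(H_i)\ge r,\quad\text{where}\quad
\iota(H)=\frac1d\sum_j\min\{\ln(1+\sigma_j(H)^2),\lambda\},\quad r=\frac Rn+\frac1\lambda .
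\end{equation}
Since $0\le\iota\le\lambda$, only the range $1/\lambda\le r\le\lambda$ is of interest.

In the proofs, $\lambda$ is a power of two larger than a suitable absolute constant. We set
\begin{gather*}
\eps=\lambda^{-3},\qquad M=\lambda^{200},\qquad \delta=M^{-3},\qquad m=3\lambda/\delta,\qquad \Lambda=\lambda^5/\delta,\\
L=\Lambda-m+1,\qquad A=\lambda^{-4}\Lambda M=\lambda M^4,\qquad \gamma=\lambda^{-4}\Big(r-\frac1{2\lambda}\Big).
\end{gather*}
Then $L\ge(1-\eps)\Lambda$ and $\lambda^{-5}/2\le\gamma\le\eps$. There will be $m$ data layers, $\Lambda$ possible delays, $L$ decoding stages and $A$ segments. The base code will have length $M$ and design signal-to-noise ratio $\gamma$.

\section{A design criterion for arbitrary fading}\label{criterion}

\subsection{Layer gains}

Let $Q_t=(1-2\eps)(1+\delta)^{-t}$ for $0\le t\le m$, so that $Q_m\le e^{-2\lambda}$. The powers of the layers are
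\[
p_t=Q_{t-1}-Q_t=\delta Q_t\quad(1\le t\le m),\qquad p_{m+1}=Q_m .
\]
Layers $t,\dots,m+1$ thus have total power $Q_{t-1}$. The last layer carries no data and is treated as noise.

\begin{definition}
Let $h$ be column $l$ of $H$, and let $1\le t\le m$. The \emph{gain} of layer $t$ on input $l$ is
\[
\theta_t(H,l)=p_t\,h^T(I+Q_{t-1}HH^T)^{-1}h .
\]
\end{definition}

The next lemma plays the role that the minimum determinant bound plays in \cite{LV}. Fading can move gain from one layer or input to another, but the total is controlled by the mutual information.

\begin{lemma}\label{gains}
For every real matrix $H$ with $d$ columns, $0\le\theta_t(H,l)\le\delta$ and
\[
\frac1d\sum_{t=1}^m\sum_l\theta_t(H,l)\ge\iota(H)-4\eps .
\]
\end{lemma}

\begin{IEEEproof}
The matrix $H^T(I+Q_{t-1}HH^T)^{-1}H$ has eigenvalues $\sigma_j^2/(1+Q_{t-1}\sigma_j^2)\le1/Q_{t-1}$. This gives the first claim. Taking the trace and using $x\ge\ln(1+x)$, we get
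\[
\sum_l\theta_t(H,l)\ge\frac1{1+\delta}\sum_j\frac{p_t\sigma_j^2}{1+Q_t\sigma_j^2}
\ge\frac1{1+\delta}\sum_j\ln\frac{1+Q_{t-1}\sigma_j^2}{1+Q_t\sigma_j^2}.
\]
The sum over $t$ telescopes. Moreover, for all $\sigma\ge 0$,
\begin{equation}\label{clip}
\ln\frac{1+Q_0\sigma^2}{1+Q_m\sigma^2}\ge\min\{\ln(1+\sigma^2),\lambda\}-3\eps .
\end{equation}
Indeed, if $1+\sigma^2\le e^\lambda$, the left side is at least $\ln(1+\sigma^2)+\ln Q_0-e^{-\lambda}$. The remaining case follows because the left side increases with $\sigma$. Finally, the factor $1/(1+\delta)$ costs at most $\delta\lambda\le\eps$.
\end{IEEEproof}

\subsection{The base code}

Put $T=\lceil\sqrt{14\ln\lambda}\,\rceil+1$. Let $\mathcal Q$ be the quantizer whose thresholds are the multiples of $\lambda^{-7}$ in $[-T,T]$. Let $W$ be the symmetric channel
\[
b\longmapsto\mathcal Q(b\sqrt\gamma+G),\qquad b\in\{\pm1\},\quad G\sim\mathcal N(0,1).
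\]
This is the only channel for which we design an error-correcting code. The following statement is proved in Section \ref{base} from known results on polar codes.

\begin{proposition}\label{basecode}
Let $\lambda^{-5}/2\le\gamma\le\eps$. Every transition probability of $W$ is at least $\lambda^{-15}$. With $\lambda^{O(1)}$ operations one can construct a code $\mathcal B\subset\{\pm1\}^M$ such that
\[
\frac1M\ln|\mathcal B|\ge(1-\eps)\frac\gamma2-4\lambda^{-7}.
\]
Its encoder and deterministic decoder use $\lambda^{O(1)}$ operations. For every codeword, the error probability over $W$ is at most $e^{-\lambda^2}$.
\end{proposition}

\section{Achievable rates for general channels}\label{general}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Suppose that
\[
\lambda\ge2,\qquad k\ge\lambda^C,\qquad kn\le e^\lambda,\qquad 0<R\le n(\lambda-1/\lambda).
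\]
Then a $(k,n,R,\lambda)$-universal code can be constructed deterministically with $\lambda^C$ operations. Encoding takes at most $kn\lambda^C$ operations and decoding at most $k(n+n_r)^3\lambda^C$. The encoder does not depend on $n_r$, and depends on $P$ only through a scaling factor.
\end{theorem}

\begin{remark}
The threshold $R$ in \eqref{condition} cannot be lowered asymptotically. If all the $H_i$ equal the same multiple of the identity, then $\I(H_i)$ is the Shannon capacity.
\end{remark}

\begin{remark}\label{necessary}
For $n\ge2$, a deterministic encoder cannot have small \emph{maximal} error probability on all these sequences. Given codewords $x\ne x'$, let $H_i$ be a large multiple of a projection of rank $n-1$ that annihilates $x_i-x_i'$. Then $\I_\lambda(H_i)=(n-1)\lambda$, but the two codewords produce the same output distribution. The same choice defeats closest point decoding of any lattice.
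\end{remark}

We now prove the theorem. Rounding $\lambda$ up to a power of two strengthens the conclusion and only changes $C$. The hypotheses imply $\lambda\ge C\ln2$, so $\lambda$ is as large as we need. The parameters are those of Section \ref{parameters}. We fix a data message and a sequence satisfying \eqref{realcond}.

\subsection{The encoder}

Let $J=\lfloor k/A\rfloor$. Split the first $AJ$ channel uses into $A$ consecutive \emph{segments} of length $J$. Relabel them $(a,j)$, with $1\le a\le A$ and $j\in\Z_J$. Nothing is sent in the remaining channel uses. The $A$ channel uses with a given $j$ form \emph{slot} $j$. The real inputs are indexed by $\Z_d$.

For large $C$ we have $A/k\le\lambda^{-4}$. Hence $AJ\ge(1-\eps)k$ and
\begin{equation}\label{used}
\frac1{AJ}\sum_{a,j}\iota(H_{a,j})\ge r-\eps .
\end{equation}

\emph{Data.} The data consist of one word $c_{u,s}\in\mathcal B$ for each \emph{thread} $u\in\Z_J\times\Z_d$ and each \emph{stage} $s\in\{1,\dots,L\}$. By Proposition \ref{basecode}, the rate is
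\begin{equation}\label{rate}
\frac{JdL\ln|\mathcal B|}{k}=\frac{AJ}{k}\cdot\frac L\Lambda\cdot2n\lambda^4\,\frac{\ln|\mathcal B|}M
\ge n\Big(r-\frac1{2\lambda}-3\eps\lambda-8\eps\Big)\ge R .
\end{equation}

\emph{Seed.} For each segment $a$ the seed contains the following items, all chosen independently and uniformly:
\begin{itemize}
\item a shift $\rho_a\in\Z_J\times\Z_d$;
\item a delay $\tau_a\in\{1-m,\dots,L-1\}$, a set with $\Lambda$ elements;
\item a bit index $\kappa_a\in\{1,\dots,M\}$;
\item signatures $g_{a,0},\dots,g_{a,m+1}\in\{\pm1\}^d$, from a family in which any four coordinates are independent and uniform.
\end{itemize}
For the last item we use the standard construction: evaluate a random polynomial of degree at most three at $d$ points of a binary field, and keep one bit of each value. A signature is then described by $O(\ln d)$ bits. Since $Jd\le2e^\lambda$, the whole seed is described by at most $\lambda^{C_0}$ bits, for an absolute integer $C_0$. We call $\pi=(\rho_a,\tau_a,\kappa_a)_{a\le A}$ the \emph{layout}.

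\emph{Control symbols.} Let $q=\lambda^5$, and identify $\F_q$ with $\{0,\dots,q-1\}$. Use the bits of the seed as the coefficients of a polynomial $f$ over $\F_q$ in $C_0$ variables, of degree less than $\lambda$ in each variable. We take $C$ so large that $J\ge q^{C_0}$. Assign the points of $\F_q^{C_0}$ cyclically to the $J$ slots, and let $\alpha_j$ be the value of $f$ at the point of slot $j$.

\emph{Signal.} Layer $t$ of segment $a$ belongs to stage $\tau_a+t$, and thread $u$ occupies position $u+\rho_a$ of that segment. Formally, define $b_{a,j,t}\in\{\pm1\}^d$ by
\[
b_{a,j,t}(l)=c_{(j,l)-\rho_a,\;\tau_a+t}(\kappa_a)\qquad\text{if }1\le t\le m\text{ and }1\le\tau_a+t\le L,
\]
and $b_{a,j,t}(l)=1$ otherwise. For $0\le\alpha<q$ put
\begin{equation}\label{signal}
x^{\alpha}_{a,j}=\sqrt{\eps\alpha/q}\;g_{a,0}+\sum_{t=1}^{m+1}\sqrt{p_t}\;b_{a,j,t}\odot g_{a,t}.
\end{equation}
The encoder sends $x_{a,j}=x_{a,j}^{\alpha_j}$. If this violates the power constraint, it sends zero, and we count this as an error. In the analysis we may therefore suppose that \eqref{signal} is always sent.

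Given the layout, the vectors $b_{a,j,t}$ are fixed, and the coordinates of all the signatures are four-wise independent signs. We will use the following fact, obtained by expanding the powers. If $X$ is a linear combination of such signs plus an independent centered Gaussian, then
\begin{equation}\label{moments}
\E X=0,\qquad \E X^2=\text{the sum of the variances of the terms},\qquad \E X^4\le3(\E X^2)^2 .
\end{equation}

\subsection{Recovering the seed}

\begin{lemma}\label{seed}
Except with probability $2Jdq\,e^{-\lambda^2}$, the signal satisfies the power constraint and the receiver recovers the seed.
\end{lemma}

\begin{IEEEproof}
The symbol $\alpha_j$ depends on the seed. We avoid this dependence by analyzing each fixed value $\alpha$ and taking a union bound over all $q$ values. For fixed $j$ and $\alpha$, the vectors $x^\alpha_{a,j}$, $1\le a\le A$, are independent. Each has covariance $(Q_0+\eps\alpha/q)I$, also conditionally on the layout.

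\emph{Power.} For fixed $j,l,\alpha$, the variables $x^\alpha_{a,j}(l)^2$ have mean at most $1-\eps$. By the Cauchy--Schwarz inequality they are at most $m+2$. By \eqref{chernoff}, their sum exceeds $A$ with probability at most $\exp(-\eps^2A/(3m+6))\le e^{-\lambda^2}$. If this happens for no $j,l,\alpha$, the power constraint holds.

\emph{Good slots.} Call a channel use \emph{strong} if its matrix $H$ has a column $h$ with $\|h\|^2\ge1/(2\lambda)$. For any other channel use, $\iota(H)\le d^{-1}\sum_j\sigma_j^2<1/(2\lambda)$. The average in \eqref{used} is at least $3/(4\lambda)$, and $\iota\le\lambda$. Hence a fraction at least $1/(4\lambda^2)$ of the $AJ$ channel uses are strong.

Call a slot \emph{good} if it contains at least $\eps A$ strong channel uses. The fraction of good slots is at least $1/(4\lambda^2)-\eps\ge2\eps$. These notions depend only on the matrices, so the receiver knows them.

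\emph{Reading a good slot.} In a strong channel use the receiver computes
\[
z=\frac{h^Ty}{\|H^Th\|}=v^Tx+\eta .
\]
Here $v$ is a unit vector and $\eta$ is Gaussian with the known variance $\beta=\|h\|^2/\|H^Th\|^2$. One coordinate of $H^Th$ equals $\|h\|^2$, so $\beta\le\|h\|^{-2}\le2\lambda$. If $x=x^\alpha_{a,j}$, then \eqref{moments} gives
\[
\E[z^2-\beta]=Q_0+\eps\alpha/q,\qquad \mathrm{Var}(z^2)\le3(1+2\lambda)^2\le27\lambda^2 .
\]
In a good slot the receiver forms $\lambda^3$ disjoint groups of $M$ strong channel uses. It averages $z^2-\beta$ over each group and rounds to the nearest of the $q$ possible means. These are $\eps/q=\lambda^{-8}$ apart. By Chebyshev's inequality, a group gives a wrong value with probability at most $108\lambda^{18}/M\le1/4$. The groups are independent. By Hoeffding's inequality, the majority vote fails with probability at most $e^{-\lambda^3/8}\le e^{-\lambda^2}$.

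\emph{Interpolation.} Suppose that no vote fails, for any good slot and any $\alpha$. Then the receiver knows $\alpha_j$ for at least $2\eps J$ slots. Each point of $\F_q^{C_0}$ is assigned to at most $2J/q^{C_0}$ slots, so $f$ is known on a fraction at least $\eps$ of the points. By the Schwartz--Zippel lemma, two distinct polynomials of total degree less than $C_0\lambda$ agree on a fraction at most $C_0\lambda/q<\eps$ of the points. Hence $f$ is determined, and Gaussian elimination finds it with $\lambda^{O(1)}$ operations.

The union bound involves at most $Jdq+Jq$ events.
\end{IEEEproof}

\subsection{Recovering the data}

The receiver subtracts the contribution of the first term in \eqref{signal}. It then processes the stages $s=1,\dots,L$ in order. When stage $s$ begins, it knows the words of all earlier stages in all threads.

Fix a thread $u$, a stage $s$ and an index $\kappa$. The bit $b=c_{u,s}(\kappa)$ is carried by the segments $a$ with
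\begin{equation}\label{carriers}
\kappa_a=\kappa,\qquad 1\le s-\tau_a\le m .
\end{equation}
For such a segment write $t=s-\tau_a$, $(j,l)=u+\rho_a$ and $H=H_{a,j}$, and let $h$ be column $l$ of $H$. Layers $1,\dots,t-1$ of this segment are known. Subtracting them leaves
\begin{equation}\label{residual}
\tilde y=H\sum_{t'=t}^{m+1}\sqrt{p_{t'}}\;b_{a,j,t'}\odot g_{a,t'}+w_{a,j}.
\end{equation}
With $B=I+Q_{t-1}HH^T$, the receiver computes
\[
\theta_a=\theta_t(H,l),\qquad \zeta_a=g_{a,t}(l)\,\sqrt{p_t}\,h^TB^{-1}\tilde y .
\]
It goes through the segments satisfying \eqref{carriers} in increasing order, and stops when the sum of their gains $\theta_a$ first reaches $\gamma$. If this never happens, it declares an error. Otherwise, let $\mathcal A$ be the set of segments used, and put
\[
Z_\kappa=\gamma^{-1/2}\sum_{a\in\mathcal A}\zeta_a .
\]
The decoder of $\mathcal B$ is applied to $(\mathcal Q(Z_1),\dots,\mathcal Q(Z_M))$ to estimate $c_{u,s}$.

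In the next two lemmas, all these quantities are defined using the \emph{true} seed and the \emph{true} words of the earlier stages. We do not condition on the success of earlier decoding steps.

\begin{lemma}\label{enough}
For each $(u,s,\kappa)$, the sum of $\theta_a$ over the segments satisfying \eqref{carriers} is at least $\gamma$, except with probability $e^{-\lambda^2}$.
\end{lemma}

\begin{IEEEproof}
Put $\theta_a=0$ for the other segments. The variables $\theta_a$ are independent and lie in $[0,\delta]$. For every $1\le t\le m$, the integer $s-t$ is a possible delay. Thus segment $a$ carries our bit in a prescribed layer $t$, at a prescribed position $(j,l)$, with probability exactly $1/(\Lambda MJd)$. By Lemma \ref{gains} and \eqref{used},
\begin{equation}\label{mean}
\mu:=\E\sum_a\theta_a=\frac1{\Lambda MJd}\sum_{a,j,t,l}\theta_t(H_{a,j},l)\ge\lambda^{-4}(r-5\eps)\ge\gamma+\frac{\lambda^{-5}}4 .
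\end{equation}
The function $(\mu-\gamma)^2/\mu$ increases for $\mu>\gamma$, so it is at least $\lambda^{-10}/16$. By \eqref{chernoff}, the failure probability is at most $\exp(-\lambda^{-10}/(32\delta))\le e^{-\lambda^2}$.
\end{IEEEproof}

\begin{lemma}\label{compare}
Fix $u$ and $s$. Condition on a layout for which the gains reach $\gamma$ for every $\kappa$. Then the decoder of $\mathcal B$ fails to return $c_{u,s}$ with probability at most $e^{1-\lambda^2}$.
\end{lemma}

\begin{IEEEproof}
The sets $\mathcal A$ are determined by the layout and the matrices, and they are disjoint for different $\kappa$. Each $\zeta_a$ depends only on the signatures and the noise of segment $a$. Hence the $\zeta_a$ are independent, and so are $Z_1,\dots,Z_M$.

Fix $\kappa$ and $a\in\mathcal A$, and let $v=\sqrt{p_t}B^{-1}h$. The vector \eqref{residual} has covariance $B$, so $\E(v^T\tilde y)^2=v^TBv=\theta_a$. The term of $\tilde y$ that carries our bit is $\sqrt{p_t}\,b\,g_{a,t}(l)h$, and it contributes $\theta_a\,b\,g_{a,t}(l)$ to $v^T\tilde y$. Therefore
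\[
\zeta_a=\theta_ab+\xi_a,\qquad \xi_a=g_{a,t}(l)X_a,
\]
where $X_a$ is a linear combination of the other signs plus Gaussian noise. Pairwise independence of the signs gives $\E\xi_a=0$. Since $|\xi_a|=|X_a|$, \eqref{moments} and the Cauchy--Schwarz inequality give
\[
\E\xi_a^2=\theta_a-\theta_a^2,\qquad \E|\xi_a|^3\le(\E\xi_a^2\,\E\xi_a^4)^{1/2}\le\sqrt3\,\theta_a^{3/2}\le\sqrt{3\delta}\,\theta_a .
\]
By the stopping rule, $\gamma\le\sum_{a\in\mathcal A}\theta_a\le\gamma+\delta$. So $Z_\kappa$ has mean $b\sqrt\gamma+O(\delta/\sqrt\gamma)$ and variance $1+O(\delta/\gamma)$.

The Berry--Esseen theorem \cite[Ch.~XVI.5]{Fel} states that the distribution function of a sum of independent centered variables $\xi_a$ is uniformly within
\[
O\Big(\sum\E|\xi_a|^3\Big/\big(\sum\E\xi_a^2\big)^{3/2}\Big)
\]
of that of the Gaussian with the same mean and variance. Here this bound is $O(\sqrt{\delta/\gamma})$. Consequently, for every quantizer output $o$,
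\[
\big|\PP\{\mathcal Q(Z_\kappa)=o\}-W(o\,|\,b)\big|=O(\sqrt{\delta/\gamma})=O(\lambda^3M^{-3/2})\le\lambda^{-15}/M .
\]
Since $W(o\,|\,b)\ge\lambda^{-15}$, it follows that
\[
\PP\{\mathcal Q(Z_\kappa)=o\}\le(1+1/M)\,W(o\,|\,b).
\]
By independence, each output word is at most $(1+1/M)^M\le e$ times as likely as when $c_{u,s}$ is sent over $W$. The claim now follows from Proposition \ref{basecode}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
The rate is given by \eqref{rate}. Suppose that none of the failures in Lemmas \ref{seed}, \ref{enough} and \ref{compare} occurs, for any $u,s,\kappa$. Then the power constraint holds and the seed is recovered. By induction on $s$, the receiver's statistics agree with those defined from the true words, and every stage is decoded correctly. The error probability is thus at most
\[
Jd\,(2q+LM+eL)\,e^{-\lambda^2}\le\lambda^{O(1)}e^{\lambda-\lambda^2}\le e^{-\lambda}.
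\]

The construction consists of building $\mathcal B$ and two binary fields of degree $O(\lambda)$. The encoder encodes $JdL$ base words and adds $m+2$ terms per input symbol. For each channel use, the decoder performs $O(m)$ products and inversions of matrices of size at most $2(n+n_r)$. It also recovers the seed and decodes $JdL$ base words. All of $m,L,M,A$ and $q^{C_0}$ are $\lambda^{O(1)}$, so the stated bounds hold for large $C$.
\end{IEEEproof}

\section{Achieving capacity for slow fading and ergodic channels}\label{ergodic}

Fix $n$, $P$ and $R$. For large $k$, let $\mathcal C_k$ be the code of Theorem \ref{main} with any choice of $\lambda$ such that $\ln(kn)\le\lambda\le k^{1/C}$. If the matrices are random, and independent of the seed and the noise, then conditioning on them gives
\begin{equation}\label{outage}
P_e\le e^{-\lambda}+\PP\Big\{\frac1k\sum_{i=1}^k\I_\lambda(H_i)<R+\frac n\lambda\Big\}.
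\end{equation}

\begin{corollary}\label{corergodic}
The same sequence of codes $\mathcal C_k$ has the following properties.
\begin{enumerate}
\item $P_e\to0$ on every stationary ergodic fading process with $\E\,\I(H_1)>R$.
\item If $H_i=H$ for all $i$, with $H$ random, then $\limsup P_e\le\PP\{\I(H)\le R\}$.
\item If the $H_i$ are i.i.d.\ and $\E\,\I_\lambda(H_1)\ge R+2n/\lambda$, then $P_e\le2e^{-\lambda}$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
The function $\I_\lambda$ is bounded and increases to $\I$ as $\lambda\to\infty$. In the first case, choose $\lambda_0$ with $\E\,\I_{\lambda_0}(H_1)>R$, and apply the ergodic theorem to $\I_{\lambda_0}$ in \eqref{outage}. In the second case, $\I_\lambda(H)=\I(H)$ for all large $\lambda$. In the third, $0\le\I_\lambda\le n\lambda$, so Hoeffding's inequality bounds the last term of \eqref{outage} by $e^{-2k/\lambda^4}\le e^{-\lambda}$.
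\end{IEEEproof}

For isotropically invariant fading, $\E\,\I(H_1)$ is the ergodic capacity \cite{Tel}. The first statement therefore has no gap at any signal-to-noise ratio, and it needs no moment or mixing assumption.

\begin{remark}
Other input covariances require only a fixed precoder. Let $S=U\Delta U^\dagger$, with $U$ unitary, $\Delta\ge0$ diagonal and $\tr S\le P$. Send $\sqrt{n/P}\,U\Delta^{1/2}x_i$. By \eqref{power} the total energy is at most $kP$, and $\I(H)$ is replaced by $\ln\det(I+HSH^\dagger)$. Optimizing $S$ gives the capacity of any stationary ergodic channel under a total power constraint.
\end{remark}

\begin{remark}
A channel use that is not received can be modeled by $H_i=0$. The receiver can thus decode from any fixed subset of channel uses whose clipped mutual information totals $k(R+n/\lambda)$. In this sense the codes are also rateless.
\end{remark}

\section{Channels with memory}\label{secmemory}

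Consider a general linear channel $y=\mathbf Hx+w$, with $x\in\C^N$ and $\|x\|^2\le NP$. The matrix $\mathbf H$ may have any number of rows. We say that it has \emph{memory at most $\nu$} if the nonzero entries of each row lie in $\nu$ consecutive columns. For example, a channel with $n_0$ transmit antennas and $\nu_0$ arbitrarily varying taps has memory at most $n_0\nu_0$.

\begin{theorem}\label{memory}
There is an absolute constant $C'$ with the following property. Let $\lambda\ge2$, $\lambda^{C'}\le N\le e^\lambda$ and $0<R\le\lambda-1/\lambda$. There is an explicit code of length $N$ and rate at least $R$ whose error probability, in the sense of Definition \ref{universal}, is at most $e^{-\lambda}$ on every matrix $\mathbf H$ with memory at most $N/\lambda^{C'}$ and
\[
\frac1N\sum_{j=1}^N\min\{\ln(1+P\sigma_j(\mathbf H)^2),\lambda\}\ge R+\frac1\lambda .
\]
Construction and encoding take $N^{O(1)}$ operations, and decoding is polynomial in the size of $\mathbf H$.
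\end{theorem}

\begin{IEEEproof}
Put $\nu=\lfloor N/\lambda^{C'}\rfloor$, $n=\lceil\lambda^3\rceil\nu$ and $k=\lfloor N/(n+\nu)\rfloor$. Send $k$ frames of $n$ symbols, each followed by $\nu$ zeros, and pad with zeros to length $N$. For large $C'$ we have $k\ge(2\lambda)^C$, and at most $k\nu+n+\nu\le2N\lambda^{-3}$ symbols are unused.

Delete the corresponding columns of $\mathbf H$. Each row now involves at most one frame. After reordering rows and dropping zero rows, we have a block diagonal matrix with blocks $H_1,\dots,H_k$. This is a channel of the form \eqref{channel} with power $nP$.

When one column is deleted, the singular values in decreasing order satisfy $\sigma'_j\ge\sigma_{j+1}$. The clipped sum therefore drops by at most $\lambda$ for each deleted column. It follows that
\[
\frac1k\sum_{i=1}^k\I_{2\lambda}(H_i)\ge\frac Nk\Big(R+\frac1\lambda-\frac2{\lambda^2}\Big)\ge\frac{NR}k+\frac n{2\lambda}.
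\]
Apply Theorem \ref{main} with parameter $2\lambda$ and rate $NR/k$. This rate is admissible because $N/k\le3n/2$.
\end{IEEEproof}

\section{Multiple access channels}\label{secmac}

Suppose that $K$ users, each with $n$ antennas and power $P$, transmit over the channel
\[
y_i=\sum_{v=1}^KH_i^vx_i^v+w_i .
\]
For a set $S$ of users, let $H_i^S$ be the matrix obtained by placing the $H_i^v$, $v\in S$, side by side. We define $\I_\lambda(H_i^S)$ and $\iota(H_i^S)$ by the earlier formulas, with the same factors $P/n$ and $1/d$, summing over all singular values.

The users must agree on the delays, so here we assume a shared seed. In return, the receiver can find a suitable decoding order by itself, and the users need not know where their rates lie in the region.

\begin{theorem}\label{mac}
Let $C$ be a sufficiently large absolute constant. Suppose that $\lambda\ge2$, $k\ge\lambda^C$, $Kkn\le e^\lambda$ and $0<R_v\le n(\lambda-1/\lambda)$. Assume that the users and the receiver share a random seed described by at most $\lambda^C$ bits. There are explicit codes of rates at least $R_1,\dots,R_K$, with polynomial-time encoding and decoding, whose error probability is at most $e^{-\lambda}$ for every choice of data and every sequence such that
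\[
\frac1k\sum_{i=1}^k\I_\lambda(H_i^S)\ge\sum_{v\in S}\Big(R_v+\frac n\lambda\Big)\qquad\text{for all }S\subseteq\{1,\dots,K\}.
\]
\end{theorem}

\begin{IEEEproof}
We work in real form. User $v$ applies the encoder of Section \ref{general}, without the control term, with its own values $r_v=R_v/n+1/\lambda$ and $\gamma_v=\lambda^{-4}(r_v-1/(2\lambda))$. The layout is common to all users. The signatures are four-wise independent across all $Kd$ inputs. The rate and power estimates are unchanged.

At a given moment, let $S$ be the set of users that are not completely decoded, and let $s_v\in\{1,\dots,L\}$ be the next stage of user $v\in S$. The signals of the other users have been removed entirely. Extend $Q_t$ by $Q_t=Q_0$ for $t<0$ and $Q_t=Q_m$ for $t>m$. Consider a channel use in a segment with delay $\tau$. After subtraction of the layers $t\le m$ that precede each user's current stage, the residual has covariance
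\[
B_\tau=I+\sum_{v\in S}Q_{s_v-\tau-1}\,H^v(H^v)^T .
\]
A column $h$ of $H^v$ is given the gain $(Q_{s_v-\tau-1}-Q_{s_v-\tau})\,h^TB_\tau^{-1}h$. This lies in $[0,\delta]$, and it vanishes unless $1\le s_v-\tau\le m$.

We have $B_{\tau-1}\preceq B_\tau\preceq(1+\delta)B_{\tau-1}$. Hence the sum of the gains over all columns of $H^S$ is
\[
\tr\big(B_\tau^{-1}(B_\tau-B_{\tau-1})\big)\ge\frac{\tr\big(B_{\tau-1}^{-1}(B_\tau-B_{\tau-1})\big)}{1+\delta}\ge\frac{\ln\det B_\tau-\ln\det B_{\tau-1}}{1+\delta}.
\]
Sum this over $1-m\le\tau\le L-1$. Whatever the values of the $s_v$, the end terms are
\[
B_{L-1}=I+Q_0H^S(H^S)^T,\qquad B_{-m}=I+Q_mH^S(H^S)^T .
\]
By \eqref{clip}, the total is at least $d\,(\iota(H^S)-4\eps|S|)$.

Let $\mu_v$ be the expectation, over the layout, of the total gain of one bit in stage $s_v$ of user $v$. It is the same for all threads and bit indices. Averaging over the channel uses as in \eqref{used} and \eqref{mean} gives
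\[
\sum_{v\in S}\mu_v\ge\sum_{v\in S}\lambda^{-4}(r_v-5\eps).
\]
So some $v\in S$ has $\mu_v\ge\gamma_v+\lambda^{-5}/4$. The receiver computes the $\mu_v$, takes the first such user, and decodes its next stage with $B_\tau$ in place of $B$.

This schedule has $KL$ steps and depends only on the matrices. The proofs of Lemmas \ref{enough} and \ref{compare} apply to each step. They use only the lower bound on the mean gain, the bound $\delta$ on each gain, independence between segments, and \eqref{moments} for a residual whose covariance is the matrix being inverted. The union bound gains a factor $K$, and $KJd\le2e^\lambda$, so the total error probability is at most $e^{-\lambda}$.
\end{IEEEproof}

\section{Existence of the base code}\label{base}

The construction uses standard methods \cite{Ari,TaV,GX}. We give the details because the channel $W$ varies with $\lambda$, so all constants must be uniform.

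For a binary-input memoryless symmetric channel $V$, write $\mathsf I(V)$ for its capacity in bits and $\mathsf Z(V)$ for its Bhattacharyya parameter. We use the following facts.

\begin{enumerate}
\item[(P1)] $1-\mathsf I\le\mathsf Z\le\sqrt{1-\mathsf I^2}$. The polar transforms satisfy $\mathsf I(V^+)+\mathsf I(V^-)=2\mathsf I(V)$, $\mathsf Z(V^+)=\mathsf Z(V)^2$ and $\mathsf Z(V^-)\le2\mathsf Z(V)$. For every codeword, the error probability of successive cancellation is at most the sum of $\mathsf Z$ over the information set \cite{Ari}.
\item[(P2)] The polar transforms preserve degradation. Degradation does not increase $\mathsf I$ and does not decrease $\mathsf Z$ \cite{TaV}.
\item[(P3)] There is an absolute constant $c_0$ such that, for all $V$ and $\ell$, a fraction at least $\mathsf I(V)-c_02^{-\ell/5}$ of the $2^\ell$ synthetic channels have $\mathsf Z\le2^{-\ell}$ \cite[proof of Theorem 1, and Theorem 2]{MHU}.
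\end{enumerate}

\begin{IEEEproof}[Proof of Proposition \ref{basecode}]
\emph{Transition probabilities.} Every quantization cell contains an interval of length $\lambda^{-7}$ within distance $T+2$ of both $\pm\sqrt\gamma$. Since $(T+2)^2/2=7\ln\lambda+O(\sqrt{\ln\lambda})$, the Gaussian density there is at least $\lambda^{-8}$. So each transition probability is at least $\lambda^{-15}$.

\emph{Capacity.} Put $U=\gamma+\sqrt\gamma\,G$. The unquantized channel has capacity
\[
\E[U-\ln\cosh U]\ge\E[U-U^2/2]=(\gamma-\gamma^2)/2\ge(1-\eps)\gamma/2
\]
nats. Given its output $z$, the posterior probability of the input $+1$ is $\phi(z)=(1+e^{-2\sqrt\gamma z})^{-1}$. The binary entropy of $\phi(z)$ has derivative $-4\gamma z\,\phi(1-\phi)$, which is at most $1$ in absolute value.

The posterior given a bounded cell equals $\phi(z^*)$ for some $z^*$ in that cell. The two unbounded cells have total probability at most $2e^{-(T-1)^2/2}\le2\lambda^{-7}$. Quantization therefore loses at most $3\lambda^{-7}$ nats. It remains to construct a code within $\lambda^{-7}$ of the capacity of $W$.

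\emph{First polarization phase.} Let $\ell_2=50\log_2\lambda$ and $\ell_1=3\ell_2$, so that $2^{\ell_1+\ell_2}=M$. Represent $W$ as a mixture of binary symmetric channels with crossover probabilities at most $1/2$. Perform $\ell_1$ polarization steps. At the start and after each step, round every crossover probability up to a multiple of $2^{-3\ell_1}$, and merge equal values. This takes $\lambda^{O(1)}$ operations. It produces a degraded version $\tilde V$ of each synthetic channel $V$ at level $\ell_1$.

Each rounding loses at most $h_2(2^{-3\ell_1})$ bits, where $h_2$ is the binary entropy function. By (P1), the average of the nonnegative numbers $\mathsf I(V)-\mathsf I(\tilde V)$ is at most $(\ell_1+1)h_2(2^{-3\ell_1})\le2^{-2\ell_1}$. By Markov's inequality, the loss exceeds $2^{-\ell_1}$ for a fraction at most $2^{-\ell_1}$ of the channels.

If $\mathsf Z(V)\le2^{-\ell_1}$ and the loss is at most $2^{-\ell_1}$, then (P1) gives
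\[
\mathsf Z(\tilde V)\le2^{1-\ell_1/2}\le2^{-\ell_2-1}.
\]
Select all channels with $\mathsf Z(\tilde V)\le2^{-\ell_2-1}$. By (P3) they form a fraction at least $\mathsf I(W)-O(\lambda^{-30})$. By (P2) they satisfy $\mathsf Z(V)\le2^{-\ell_2-1}$.

\emph{Second polarization phase.} Apply $\ell_2$ further steps to each selected channel. Keep the descendants obtained with at least $\ell_2/4$ plus steps. By Hoeffding's inequality, this discards a fraction at most $e^{-\ell_2/8}\le\lambda^{-9}$.

Let $\mathsf Z_j$ be the Bhattacharyya parameter after $j$ of these steps. The quantity $2^{\ell_2-j}\mathsf Z_j$ starts at a value at most $1/2$. It does not increase at a minus step, and after a plus step it is at most the square of its previous value. Every retained channel therefore has
\[
\mathsf Z\le2^{-2^{\ell_2/4}}\le2^{-\lambda^{12}}.
\]
Take these channels as the information set. The rate is at least $\mathsf I(W)-\lambda^{-7}$ bits, and the error probability is at most $M2^{-\lambda^{12}}\le e^{-\lambda^2}$. Encoding and decoding take $O(M\ln M)$ operations.
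\end{IEEEproof}

\section{Discussion and questions for further research}\label{discussion}

We have shown that, up to polynomial factors, coding for an arbitrary fading sequence is no harder than coding for one binary-input channel at low signal-to-noise ratio. The polar code enters only through Proposition \ref{basecode}, and any other code with those properties can replace it. Several questions remain.

The first is the size of the exponents. We made no attempt to optimize them. Most of the loss comes from asking the Gaussian approximation to hold to relative accuracy $1/M$. A base decoder that tolerates mismatch should need far fewer layers. We do not know whether an efficient code can reach a gap close to $k^{-1/2}$ on all sequences.

The second concerns clipping and memory. Clipping has no asymptotic effect on ergodic channels. However, it excludes sequences that concentrate their mutual information in a few channel uses of enormous gain. Likewise, Theorem \ref{memory} stops a polylogarithmic factor short of arbitrary matrices, because our decoder needs many groups of inputs that do not interfere with each other. Is there an efficiently decodable code that is universal for all $N\times N$ matrices?

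The third is whether the shared seed in Theorem \ref{mac} can be removed. Independently chosen delays do not give the telescoping sum used in its proof.

Finally, the lattices of \cite{LV} protect every codeword against every noise vector in a ball whose radius is given by the fading determinant. It would be interesting to obtain this worst-case guarantee, even with a constant gap, together with polynomial-time decoding.

\end{document}
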